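\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\zl}{\underline z}
\newcommand{\zu}{\overline z}
\newcommand{\xl}{\underline x}
\newcommand{\xu}{\overline x}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Lag}{\mathcal L}
\newcommand{\dev}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{Optimal Income Taxation for Job Matching with Signaling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the optimal income tax problem in a competitive matching market where education signals ability, a problem left open by Han, Sam, and Shin. Every tax with marginal rates below 100\% induces a unique monotone competitive signaling equilibrium. Together with a minimum wage, such taxes attain or approach the welfare of the best mechanism that assigns education and matches directly. No wage band is ever optimal. We derive the optimal marginal rates and show that the top rate equals the signaling share of the return to education. In regular economies, the best tax with $N$ brackets loses $(C+o(1))/N^{4}$ in welfare, compared with the order $1/N^{2}$ familiar from screening. We determine $C$ and the asymptotically optimal placement of the brackets.
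\end{abstract}

\section{Introduction}

Spence (1973) showed that schooling can pay for reasons unrelated to what it teaches, and the resulting overinvestment has been an argument for intervention ever since. A separate literature, beginning with Mirrlees (1971), asks how wages should be taxed when the government cannot observe ability. Han, Sam, and Shin (2024a), henceforth HSS, study policy in a market where the signal also sorts workers across heterogeneous firms. Their policymaker picks a wage band, and they compute the best band numerically. They observe that a band amounts to a minimum wage and two tax brackets, with rates of 0\% and 100\%, and they leave open the optimal tax with many brackets. We solve that problem here.

Behind it lies a broader question. How much can any policy achieve in such a market, and how simple can a good policy be? We let the policymaker announce a minimum wage and an arbitrary income tax, subject to a budget constraint. Workers then invest in education, and firms compete to hire them. Our benchmark is a planner who assigns education, matches, and transfers directly, subject only to incentive and participation constraints.

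On the methodological side, we make two contributions. First, we prove that the monotone competitive signaling equilibrium (CSE) exists and is unique whenever the net wage rises with the gross wage (Theorem \ref{t:unique}). The schedule may have kinks or regressive ranges, and education may jump, so the Lipschitz argument of HSS does not apply. Second, we show that income taxes lose nothing relative to the planner (Theorem \ref{t:main}). They implement the planner's optimum exactly if it has no bunching, and with arbitrarily small loss otherwise. Education subsidies, mandates, quotas, and coarse credentials therefore add nothing.

These results have three consequences for policy. First, a wage band is never optimal. In HSS, a wage cap saves education costs at the price of random matching. A marginal rate just below 100\% delivers the savings and preserves the sorting.

Second, the optimal net-of-tax rate is a product of three factors, which reflect signaling, firm rents, and redistribution among workers (Theorem \ref{t:formula}). Only the first remains at the top. In the quasilinear version of the parametric model of HSS, we obtain the top rate in closed form and prove that it falls with firm heterogeneity. HSS suggested this link on the basis of simulated wage caps.

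Third, signaling makes simple tax codes far more accurate than screening theory suggests. In a regular economy, the loss from using only $N$ brackets is $(C+o(1))/N^{4}$ for an explicit constant $C$ (Theorem \ref{t:brackets}). Doubling the number of brackets eventually divides the loss by sixteen.

\paragraph{Related Literature}
The solution concept is due to Han, Sam, and Shin (2024b), who show that monotonicity is equivalent to Criterion D1. Han, Sam, and Shin (2023) show that intervals suffice, under quasilinear payoffs, when the planner can restrict wages but cannot tax them. The deviation that we use to rule out pooling goes back to Cho and Sobel (1990). Hoppe, Moldovanu, and Sela (2009) and Frankel and Kartik (2026) compare separation with pooling in the absence of taxes.

The idea that an income tax can correct signaling is due to Spence (1974); see also Andersson (1996). Stantcheva (2014), Craig (2023), and Sztutman (2023) study optimal taxes when employers are imperfectly informed. The last two combine a corrective term with a redistributive term, and the signaling factor in our formula is of that kind. In these models, signals do not sort workers across firms that earn rents. Scheuer and Werning (2017) and Ales and Sleet (2016) have such sorting but no signaling, and our rent factor parallels the profit effect in the latter. Bastani, Blumkin, and Micheletto (2025) find that an income tax must be supplemented by education policy when signals are two-dimensional. Lee and Saez (2012) combine taxes and a minimum wage without signaling.

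Our treatment of firms uses the virtual types of Myerson (1981), as in Damiano and Li (2007). Piecewise linear taxes are studied by Sheshinski (1989) and Apps, Long, and Rees (2014). The order $1/N^2$ for $N$-part tariffs is in Wilson (1993). We know of no earlier rate for signaling markets. Our constant has the form found in spline approximation with free knots (Barrow and Smith, 1978).

\section{Preliminaries}

There is a unit mass of workers and a unit mass of firms. Ability $z\in\Z=[\zl,\zu]$ has distribution $G$, and productivity $x\in[\xl,\xu]$ has distribution $H$, where $\zl,\xl>0$. Both are private information. Let $n=H^{-1}\circ G$. A worker with consumption $y\ge0$ and education $s\ge 0$, and a firm that hires her at wage $t$, receive
\[
h(y)-\frac{s}{z}\qquad\text{and}\qquad x f(s,z)-t .
\]
Education is measured in units of its cost. Consumption, wages, and output are measured above subsistence, and unmatched agents produce nothing. We call $f$ the worker's \emph{quality} and write $\psi=h^{-1}$.

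Assumptions A--C in Appendix A hold throughout. They say that $h$ is concave, that education is productive with diminishing returns, and that $H$ satisfies a hazard rate condition. They cover the functional forms in the policy analysis of HSS, with any degree of risk aversion, provided that education is productive and the lowest types are positive.

\subsection{Competitive Signaling Equilibrium given a tax policy}

A \emph{policy} consists of a minimum wage $t_\ell\geq 0$, a net wage schedule $Y:[t_\ell,\infty)\to\mathbb R_+$, a benefit $y_0\ge0$ for workers who stay out, and a lump-sum grant $d\ge0$ to every firm. The schedule is continuous and nondecreasing, and it grows at most linearly. The tax on wage $t$ is $t-Y(t)$. Let $\phi=h\circ Y$.

A policy is \emph{strict} if $Y$ is strictly increasing. It has \emph{$N$ brackets} if $Y$ is piecewise linear with at most $N$ pieces. A wage band corresponds to $Y(t)=\min\{t,t_h\}$ and $y_0=d=0$.

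An outcome specifies a set of entrants, which is empty or an interval $[z_\ell,\zu]$, a nondecreasing education function $\sigma$ on this set, and a wage $\tau(s)\ge t_\ell$ for each $s$ in the range $S^*$ of $\sigma$. The firms in $n(\sigma^{-1}(s))$ hire at random from the workers in $\sigma^{-1}(s)$. Let $U(z)$ be the utility of worker $z$, and let $\Pi(z)$ be the profit of firm $n(z)$ before the grant.

\begin{definition}\label{d:cse}
An outcome with beliefs $\mu(s)\in\Delta(\Z)$, $s\geq 0$, is a \emph{monotone CSE} if:
\begin{enumerate}
\item[(i)] every worker and every firm chooses optimally between staying out and the education levels in $S^*$, given $\tau$ and $\mu$;
\item[(ii)] $\mu$ follows Bayes' rule on $S^*$, and the support of each $\mu(s)$ lies weakly above all non-entrants and above the support of $\mu(s')$ for $s'<s$;
\item[(iii)] there are no $s\ge0$, $t\ge t_\ell$, and $z,z'\in\Z$ with
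\[
\phi(t)-s/z>U(z)\quad\text{and}\quad n(z')\,\mathbb E_{\mu(s)}[f(s,\cdot)]-t>\Pi(z');
\]
\item[(iv)] $\Pi(\zl)=0$.
\end{enumerate}
\end{definition}

This is the concept in HSS, except that we distinguish entry with $s=0$ from staying out and let idle firms take part in deviations. Condition (iv) matters only when everyone is hired. It then fixes the division of surplus in the bottom match, where HSS also normalize profit to zero.

\subsection{Policymaker's optimal tax}

A \emph{mechanism} asks all agents for their types. A worker who reports $z$ is assigned education $\sigma(z)$ and possibly random consumption, with $w(z)=\mathbb E[h(y)]$. The matching is any measure on pairs $(x,z)$ whose marginals are at most $H$ and $G$. A firm that reports $x$ obtains expected quality $Q(x)$, counting zero when unmatched, and pays $p(x)$. Output is not contractible. Truth-telling must be optimal, and the payoffs $U(z)=w(z)-\sigma(z)/z$ and $xQ(x)-p(x)$ must be nonnegative. Every CSE of every policy is a mechanism.

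Firm surplus, worker surplus, and welfare are
\[
R=\int (xQ-p)\,dH,\qquad S=\int\alpha U\,dG,\qquad W=\omega R+(1-\omega)S .
\]
Here $\omega\in(0,1)$, and $\alpha$ is a nonincreasing Pareto weight; HSS take $\alpha\equiv1$. The budget surplus $B$ is $\int p\,dH$ minus aggregate consumption.

\begin{definition}[Optimal Tax Problem]
Let $V^*$ be the supremum of $W$ over mechanisms with $B\ge0$. Let $V_N$ be the supremum of $W$ over $N$-bracket policies and their monotone CSEs with $B\ge0$. A mechanism is \emph{optimal} if $B\geq0$ and $W=V^*$.
\end{definition}

\section{Optimal Income Tax Problem}

We first solve for equilibrium under a given policy. We then find the best policy, and finally the best policy with $N$ brackets. Proofs are in the Appendix.

\subsection{Unique monotone CSE given a tax policy}

Given $U$ and $\Pi$, define
\[
F(s,z)=\phi\big(n(z)f(s,z)-\Pi(z)\big)-s/z-U(z),
\]
with $F=-\infty$ if the argument of $\phi$ is below $t_\ell$. This is what worker $z$ would gain from education $s$ if her type were known and her employer were held to its equilibrium profit. We set $\sigma(z_\ell-)=0$ and $\sigma(\zu+)=\infty$.

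\begin{lemma}\label{l:char}
Fix a strict policy. Functions $(\sigma,U,\Pi)$ on $[z_\ell,\zu]$ arise from a monotone CSE if and only if $\sigma$ is strictly increasing and, for all $z\geq z_\ell$:
\begin{enumerate}
\item[(a)] $U(z)=U(z_\ell)+\int_{z_\ell}^z\sigma(\zeta)\zeta^{-2}d\zeta$ and $\Pi(z)=\int_{z_\ell}^z f(\sigma(\zeta),\zeta)n'(\zeta)d\zeta$, where $U(z_\ell)\ge h(y_0)$, with equality if $z_\ell>\zl$;
\item[(b)] $F(\sigma(z),z)=0$;
\item[(c)] $F(s,z)\le0$ whenever $\sigma(z-)\le s\le\sigma(z+)$.
\end{enumerate}
In a monotone CSE, $F(s,z)\le0$ for all $s\ge\sigma(z-)$.
\end{lemma}

\begin{theorem}[Existence and uniqueness]\label{t:unique}
Every strict policy has a monotone CSE. It is separating, and its outcome is unique up to the choices of countably many types.
\end{theorem}

\subsection{Policymaker's optimization strategy}

A \emph{plan} $(z_\ell,\sigma,u_0,d)$ consists of a threshold, a nondecreasing function $\sigma:\Z\to\mathbb R_+$, and numbers $u_0,d\ge0$. It gives workers
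\begin{equation}\label{e:env}
U(z)=u_0+\int_{\zl}^z\frac{\sigma(\zeta)}{\zeta^2}d\zeta,\qquad w(z)=U(z)+\frac{\sigma(z)}z,\qquad y(z)=\psi(w(z)),
\end{equation}
and we require $w(\zu)<\sup h$. Every firm receives $d$. For $z\ge z_\ell$, firm $n(z)$ hires worker $z$ and pays $t(z)=n(z)f(\sigma(z),z)-\Pi(z)$, with $\Pi$ as in Lemma \ref{l:char}(a). A plan is a mechanism, because its allocation is monotone and its payoffs satisfy the envelope formulas.

\begin{lemma}\label{l:impl}
Suppose that a plan's $\sigma$ is zero below $z_\ell<\zu$, and continuous and strictly increasing on $[z_\ell,\zu]$. Set $t_\ell=t(z_\ell)$, $y_0=\psi(u_0)$, and $Y(t(z))=y(z)$. Extend $Y$ above $t(\zu)$ with any constant slope $r>0$ such that $r\,\xu f_s(\sigma(\zu),\zu)\le\psi'(w(\zu))/\zu$. With grant $d$, this is a strict policy whose unique monotone CSE is the plan.
\end{lemma}

Where $\sigma$ is positive and differentiable, define
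\begin{equation}\label{e:r}
\theta(z)=\frac{f_z}{f_s\sigma'+f_z},\qquad r(z)=\frac{y'(z)}{t'(z)}=\frac{\psi'(w)\sigma'/z}{n\,(f_s\sigma'+f_z)}=(1-\theta)\frac{\psi'(w)}{z\,n f_s}.
\end{equation}
The \emph{signaling share} $\theta$ is the part of the wage return to education that comes from changing employers' beliefs. The net-of-tax rate $r$ is one minus the marginal tax rate.

Let $m=(1-H)/H'$. For $\gamma\in[0,1]$, let $J_\gamma(x)=x-\gamma m(x)$ be virtual productivity, and let $z_\gamma$ be the lowest $z$ with $J_\gamma(n(z))\ge0$.

\begin{theorem}[Income taxes suffice]\label{t:main}
There are an optimal plan $(z_\ell,\sigma^*,u_0^*,d^*)$ and a multiplier $\lambda\ge\omega$ on the budget constraint such that $z_\ell=z_\gamma$ for $\gamma=1-\omega/\lambda$. The function $\sigma^*$ is zero below $z_\ell$, positive above $z_\ell$, and continuous on $[z_\ell,\zu]$. Moreover:
\begin{enumerate}
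\item[(i)] $V_N\to V^*$, even if only strict policies are allowed.
\item[(ii)] Some policy attains $V^*$ if and only if $\sigma^*$ is strictly increasing on $[z_\ell,\zu]$. In that case, a strict policy attains it in its unique monotone CSE.
\item[(iii)] No CSE in which a positive mass of employed workers pools is optimal, and no wage band is optimal.
\end{enumerate}
\end{theorem}

Thus the optimal minimum wage shuts down exactly the firms with negative virtual productivity. Write $J=J_\gamma$, and mark the objects of the optimal plan with a star. Define
\[
\Lambda(z)=\int_z^{\zu}\Big(\psi'(w^*)-\frac{(1-\omega)\alpha}{\lambda}\Big)dG,\qquad
M(z)=\frac{\psi'(w^*(z))}{z}+\frac{\Lambda(z)}{z^2G'(z)} .
\]
Here $\Lambda(z)$ is the net social cost of giving one more unit of utility to all workers above $z$.

\begin{theorem}[Optimal marginal rates]\label{t:formula}
Suppose that $\sigma^*$ is strictly increasing on $[z_\ell,\zu]$. On $(z_\ell,\zu]$, it is smooth and solves $J(n(z))f_s(\sigma^*(z),z)=M(z)$, with $\Lambda\ge0$. The optimal net-of-tax rate is
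\begin{equation}\label{e:formula}
r^*(z)=\big(1-\theta^*(z)\big)\left(1-\gamma\frac{m(n(z))}{n(z)}\right)\left(1+\frac{h'(y^*(z))\Lambda(z)}{zG'(z)}\right)^{-1}.
\end{equation}
The marginal tax rate is therefore at least $\theta^*(z)>0$, and at the top it equals $\theta^*(\zu)$.
\end{theorem}

The zero top rate of Sadka (1976) and Seade (1977) fails because the ablest worker is also paid for a signal.

Mechanisms may randomize matches and consumption, but we have not let them assign education by lottery. A further condition makes such lotteries useless.

\begin{proposition}\label{p:lottery}
In the setting of Theorem \ref{t:formula}, suppose that $f_s(s,z)/M(z)$ is nondecreasing in $z$ for each $s>0$. Then $V^*$ is unchanged if education may be random and correlated with the match.
\end{proposition}

\subsection{Optimal tax brackets}

Call a plan \emph{smooth} if $\sigma$ is zero below $z_\ell<\zu$ and smooth on $[z_\ell,\zu]$, with $\sigma>0$ and $\sigma'>0$ there. For such a plan, let
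\[
\kappa(z)=\frac{\sigma'(z)\,r'(z)}{\theta(z)\,r(z)} .
\]

\begin{lemma}\label{l:brackets}
Fix a smooth plan and a positive continuous probability density $\nu$ on $[z_\ell,\zu]$. Cut this interval into $N$ cells of equal $\nu$-mass, with midpoints $c_i$ and lengths $\ell_i$. For large $N$ and each $\epsilon\in[-1,1]$, some strict $N$-bracket policy implements a plan $(z_\ell,\sigma_{N,\epsilon},u_0,d)$, with one bracket for each cell. The function $\sigma_{N,\epsilon}$ is continuous in $\epsilon$, and on cell $i$,
\begin{equation}\label{e:parabola}
\sigma_{N,\epsilon}(z)-\sigma(z)=\frac{\epsilon\,\sigma(z)}{N^2}-\frac{\kappa(c_i)}2\Big((z-c_i)^2-\frac{\ell_i^2}{12}\Big)+o(N^{-2}),
\end{equation}
uniformly in $z$, $i$, and $\epsilon$.
\end{lemma}

Call the economy \emph{regular} if $J(\xl)>0$, if $\sigma^*$ has a positive derivative on $\Z$, and if $h$ is linear or has $h''<0$ everywhere. The first two conditions say that the optimum involves neither exclusion nor bunching. Section 4 gives a family of regular economies. Let $\kappa^*$ be $\kappa$ at the optimal plan, and let
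\[
\Omega(z)=\Big(-J(n(z))f_{ss}(\sigma^*(z),z)+\frac{\psi''(w^*(z))}{z^2}\Big)G'(z).
\]

\begin{theorem}[The cost of simplicity]\label{t:brackets}
In a regular economy,
\[
\lim_{N\to\infty}N^4\,(V^*-V_N)=C:=\frac{\lambda}{1440}\left(\int_{\zl}^{\zu}\big(\Omega\,\kappa^{*2}\big)^{1/5}dz\right)^{5}.
\]
The constant is approached by the policies of Lemma \ref{l:brackets} with $\nu$ proportional to $(\Omega\kappa^{*2})^{1/5}+\eta$, as $\eta\downarrow0$. It is positive unless the optimal marginal rate is constant.
\end{theorem}

\paragraph{Why the Fourth Power}
With $N$ brackets, marginal rates are wrong by order $1/N$. In a screening model, actions respond directly to marginal rates, which gives a loss of order $1/N^2$. A signaling worker instead acquires just enough education to deter imitation from below, so the marginal rate governs the \emph{slope} of the education function. Errors in the slope cancel within each bracket. Education is then wrong by order $1/N^2$, and welfare by order $1/N^4$.

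\section{Comparative Statics and Policy Analysis}

We now take the parametric model of HSS with $h(y)=y$ and $\alpha\equiv1$. Schooling $e$ costs $\beta e^b/z$, output above subsistence is $A(e^a+1)xz$ with $0<a<b$, and $n(z)=kz^q$ with $q>0$. In our units, $s=\beta e^b$ and $f=A(e^a+1)z$.

\begin{proposition}\label{p:param}
Let $\omega\le1/2$ and $\gamma=(1-2\omega)/(1-\omega)$. Optimal schooling for $z\ge z_\gamma$ is
\[
e^*(z)=\Big(\frac{aA}{b\beta}\,z^2J_\gamma(kz^q)\Big)^{1/(b-a)},
\]
and it remains optimal if education lotteries are allowed. The optimal top tax rate is
\begin{equation}\label{e:top}
\left[1+\frac{a\,\big(2+(1+\gamma)q\big)}{b-a}\cdot\frac{\bar e^{\,a}}{1+\bar e^{\,a}}\right]^{-1},\qquad \bar e=\Big(\frac{aAk\,\zu^{\,q+2}}{b\beta}\Big)^{1/(b-a)} .
\end{equation}
The economy is regular whenever $\xl>\gamma m(\xl)$, and in particular when $\omega=1/2$.
\end{proposition}

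\paragraph{Education Contribution ($a$).}
The top rate tends to 100\% as $a\to0$. The top bracket of a wage band is thus the limit of the optimal top bracket as education becomes a pure signal.

\paragraph{Firm Heterogeneity ($q$).}
The top rate is strictly decreasing in $k$. If $\zu\ge1$, it is also strictly decreasing in $q$ and tends to zero as $q\to\infty$. With more dispersed firms, efficient schooling rises faster with ability, so less of its return is due to signaling.

Consider the baseline values of HSS: $a=\beta=0.5$, $b=2$, $A=k=1$, $\omega=0.3$, and uniform ability with $\zu=3$. The optimal top rates for $q=0.5$, $1$, and $2$ are about 62\%, 54\%, and 43\%. They do not depend on $\zl$. The entry threshold is $\max\{\zl,\,3\gamma q/(1+\gamma q)\}$, which weakly rises with $q$ and with the weight on workers.

\section{Concluding remarks}

In a matching market with signaling, a minimum wage and an income tax can do as well as direct control over education and matching. The optimal tax never pools employed workers, and in regular economies the loss from finitely many brackets vanishes at the fourth power of their number.

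Three limits should be kept in view. Our payoffs are separable for workers and multiplicative for firms, whereas the equilibrium analysis of HSS allows more general forms. Education lotteries are ruled out only under the condition of Proposition \ref{p:lottery}. Finally, when the optimum involves exclusion or bunching, we prove that $V_N\to V^*$ but do not determine the rate.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Ales, L. and C. Sleet (2016). Taxing top CEO incomes. \emph{American Economic Review} 106.

Andersson, F. (1996). Income taxation and job-market signaling. \emph{Journal of Public Economics} 59.

Apps, P., N. V. Long, and R. Rees (2014). Optimal piecewise linear income taxation. \emph{Journal of Public Economic Theory} 16.

Barrow, D. L. and P. W. Smith (1978). Asymptotic properties of best $L_2[0,1]$ approximation by splines with variable knots. \emph{Quarterly of Applied Mathematics} 36.

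Bastani, S., T. Blumkin, and L. Micheletto (2025). Optimal redistribution and education signaling. \emph{International Economic Review} 66.

Cho, I.-K. and J. Sobel (1990). Strategic stability and uniqueness in signaling games. \emph{Journal of Economic Theory} 50.

Craig, A. C. (2023). Optimal income taxation with spillovers from employer learning. \emph{American Economic Journal: Economic Policy} 15.

Damiano, E. and H. Li (2007). Price discrimination and efficient matching. \emph{Economic Theory} 30.

Frankel, A. and N. Kartik (2026). How wasteful is signaling? arXiv:2601.14454.

Han, S., A. Sam, and Y. Shin (2023). Optimal delegation in markets for matching with signaling. arXiv:2303.09415.

Han, S., A. Sam, and Y. Shin (2024a). Optimal wage band for job matching with signaling. arXiv:2406.01886.

Han, S., A. Sam, and Y. Shin (2024b). Monotone equilibrium in matching markets with signaling. \emph{Journal of Economic Theory} 216.

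Hoppe, H., B. Moldovanu, and A. Sela (2009). The theory of assortative matching based on costly signals. \emph{Review of Economic Studies} 76.

Lee, D. and E. Saez (2012). Optimal minimum wage policy in competitive labor markets. \emph{Journal of Public Economics} 96.

Mirrlees, J. (1971). An exploration in the theory of optimum income taxation. \emph{Review of Economic Studies} 38.

Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.

Sadka, E. (1976). On income distribution, incentive effects and optimal income taxation. \emph{Review of Economic Studies} 43.

Scheuer, F. and I. Werning (2017). The taxation of superstars. \emph{Quarterly Journal of Economics} 132.

Seade, J. (1977). On the shape of optimal tax schedules. \emph{Journal of Public Economics} 7.

Sheshinski, E. (1989). Note on the shape of the optimum income tax schedule. \emph{Journal of Public Economics} 40.

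Spence, M. (1973). Job market signaling. \emph{Quarterly Journal of Economics} 87.

Spence, M. (1974). Competitive and optimal responses to signals. \emph{Journal of Economic Theory} 7.

Stantcheva, S. (2014). Optimal income taxation with adverse selection in the labour market. \emph{Review of Economic Studies} 81.

Sztutman, A. (2023). Dynamic job market signaling and optimal taxation. Working paper.

Wilson, R. (1993). \emph{Nonlinear Pricing}. Oxford University Press.
\par}

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Assumptions}

Smooth means infinitely differentiable.

\begin{description}
\item[Assumption A] The function $h$ is smooth on $\mathbb R_+$, with $h(0)=0$, $h'>0$, and $h''\le0$. The weight $\alpha$ is smooth, positive, and nonincreasing.
\item[Assumption B] The function $f$ is positive and continuous on $\mathbb R_+\times\Z$, and strictly increasing in $z$. For $s>0$ it is smooth, with $f_s>0$, $f_z>0$, $f_{ss}<0$, and $|f_{sz}|\le Lf_s$ for a constant $L$. Also, $f_s\to\infty$ as $s\to0$ and $f_s\to0$ as $s\to\infty$.
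\item[Assumption C] The distributions $G$ and $H$ have smooth positive densities, and $m(x)/x$ is strictly decreasing.
\end{description}

The bound on $f_{sz}$ makes the limits in Assumption B uniform in $z$. By Assumption C, $J_\gamma(n(z))$ is negative below $z_\gamma$ and strictly increasing above it. Moreover, $z_\gamma<\zu$, and $z_\gamma$ is continuous in $\gamma$.

\subsection{Proof of Lemma \ref{l:char}}

\emph{Necessity.} Suppose that an interval of types with supremum $z_1$ pools at $s$. By (ii), any higher education level has expected quality at least $f(s,z_1)$, which exceeds the average in the pool. For small $\eta>0$, a firm in the pool therefore strictly prefers to pay $\tau(s)+\eta$ for any $s'>s$. Since $\phi(\tau(s)+\eta)>\phi(\tau(s))$, a worker in the pool also gains if $s'$ is close to $s$. This contradicts (iii), so $\sigma$ is strictly increasing.

The envelope theorem gives the integral formulas in (a). The boundary conditions follow from (iv) if $z_\ell=\zl$, and otherwise from the indifference of the marginal worker and firm. Condition (b) restates the definitions of $U$ and $\Pi$.

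Suppose that $F(s,z)>0$ for some $s\ge\sigma(z-)$, and let $t=n(z)f(s,z)-\Pi(z)\geq t_\ell$. The belief at any $s'>s$ is supported weakly above $z$. Firm $n(z)$ thus gains strictly from $(s',t)$, and so does worker $z$ if $s'$ is close to $s$. This contradicts (iii).

\emph{Sufficiency.} Set $\tau(\sigma(z))=n(z)f(\sigma(z),z)-\Pi(z)$. For $s\in[\sigma(z-),\sigma(z+)]$, let $\mu(s)$ be the point mass at $z$. Give non-entrants $U=h(y_0)$ and $\Pi=0$. Then (ii) and (iv) hold.

Fix such a pair $(s,z)$. By (a) and monotonicity, the derivative of $U(z')+s/z'$ is nonpositive for $z'<z$ and nonnegative for $z'>z$. So this function is minimized over $\Z$ at $z'=z$. Likewise, $n(z')f(s,z)-\Pi(z')$ is maximized at $z'=z$. Taking $s=\sigma(z)$ and using (b), $U\geq h(y_0)$, and $\Pi\geq0$, we obtain (i). A violation of (iii) at $s$ would give $\phi(t)>U(z)+s/z$ and $t_\ell\le t<n(z)f(s,z)-\Pi(z)$. Then $F(s,z)>0$, contrary to (c). \qed

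\subsection{Proof of Theorem \ref{t:unique}}

\emph{The bottom match.} Let
\[
D(z)=\max\{\phi(n(z)f(s,z))-s/z:\ s\ge0,\ n(z)f(s,z)\ge t_\ell\},
\]
with $D=-\infty$ if no $s$ is feasible. The maximum is attained because $f(s,z)/s\to0$ uniformly and $\phi$ grows at most linearly. For the same reason, $D$ is upper semicontinuous. It is lower semicontinuous because a small increase in $s$ makes the constraint slack. It is strictly increasing where finite.

The empty market has beliefs concentrated on $\zu$. By the deviation used in Appendix B, it is a CSE if and only if $D(\zu)\le h(y_0)$. In any other CSE, Lemma \ref{l:char} gives $U(z_\ell)=D(z_\ell)$. So if $D(\zu)\le h(y_0)$, at most the type $\zu$ enters, and we are done. Otherwise, (a) forces $z_\ell=\min\{z:D(z)\ge h(y_0)\}<\zu$.

\emph{Uniqueness.} Consider two equilibria, indexed by 1 and 2. They share $z_\ell$ and $U(z_\ell)$. For $z>z_\ell$ and a constant $K$, define
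\[
g(z)=e^{-Kz}\big[f(\sigma_1(z),z)-f(\sigma_2(z),z)\big],\qquad \Delta(z)=\int_{z_\ell}^zg,
\]
and let $\bar f_s(z)=\int_0^1f_s(u\sigma_1(z)+(1-u)\sigma_2(z),z)\,du$. By (a),
\[
\Pi_1-\Pi_2=\int_{z_\ell}^z k_1g,\quad U_1-U_2=\int_{z_\ell}^z k_2g,\qquad k_1=e^{Kz}n',\quad k_2=\frac{e^{Kz}}{z^2\bar f_s}.
\]
Both $\sigma_i$ increase, so Assumption B implies that $e^{-Lz}\bar f_s$ is nonincreasing. Hence $k_1$ and $k_2$ are positive and nondecreasing when $K$ is large.

Suppose that $\Delta$ is somewhere positive. Its running maximum is Lipschitz and increases only where it equals $\Delta$. There is therefore a point $z$ with $g(z)>0$ and $\Delta(z)=\max_{[z_\ell,z]}\Delta>0$. For $j=1,2$,
\[
\int_{z_\ell}^zk_jg=k_j(z_\ell+)\Delta(z)+\int_{(z_\ell,z)}\big(\Delta(z)-\Delta(\zeta)\big)\,dk_j(\zeta).
\]
So $\Pi_1(z)>\Pi_2(z)$ and $U_1(z)\ge U_2(z)$, which gives $F_2(\sigma_1(z),z)>F_1(\sigma_1(z),z)=0$. But $g(z)>0$ means that $\sigma_1(z)>\sigma_2(z)$, so this contradicts the last statement of Lemma \ref{l:char}. Thus $\Delta\le0$, and by symmetry $\Delta=0$. The monotone functions $\sigma_1$ and $\sigma_2$ agree almost everywhere, and hence outside a countable set.

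\emph{Existence.} Take a grid $z_\ell=\zeta_0<\dots<\zeta_I=\zu$. Let $s_0$ attain $D(z_\ell)$, and let $t_0=n(\zeta_0)f(s_0,\zeta_0)$. Given $(s_j,t_j)$, define on $[\zeta_j,\zeta_{j+1}]$
\[
U(z)=\phi(t_j)-s_j/z,\qquad \Pi(z)=n(z)f(s_j,\zeta_j)-t_j .
\]
Since $f$ is strictly increasing in $z$, we have $F(s_j,\zeta_{j+1})>0$. Also $F(s,\zeta_{j+1})\to-\infty$ as $s\to\infty$. Let $s_{j+1}>s_j$ be the largest zero of $F(\cdot,\zeta_{j+1})$, and let $t_{j+1}=n(\zeta_{j+1})f(s_{j+1},\zeta_{j+1})-\Pi(\zeta_{j+1})$.

The resulting $U$ and $\Pi$ are continuous and nonnegative. At every grid point, $F(s_j,\zeta_j)=0\ge F(s,\zeta_j)$ for $s\ge s_j$. The inequality $s_j/\zu\le\phi(\xu f(s_j,\zu))$ bounds $s_j$ independently of the grid.

Let the mesh tend to zero. By Helly's theorem, the step functions with values $s_j$ converge pointwise along a subsequence to a nondecreasing $\sigma$. Then $U$ and $\Pi$ converge uniformly to functions satisfying (a). All wages involved are at least $t_\ell$, so continuity gives (b), and also $F(s,z)\le0$ for $s>\sigma(z)$.

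If $\sigma$ were constant on an interval, (a) would make $U+\sigma/z$ constant and $nf-\Pi$ strictly increasing there, contrary to (b). So $\sigma$ is strictly increasing. For $z>z_\ell$, condition (c) follows by letting $z'\uparrow z$ in $F(s,z')\le0$. At $z_\ell$ it follows from $U(z_\ell)=D(z_\ell)$. Lemma \ref{l:char} completes the proof. \qed

\subsection{Proofs of Lemmas \ref{l:impl} and \ref{l:brackets}}

\begin{proof}[Proof of Lemma \ref{l:impl}]
On $[z_\ell,\zu]$ we have $dw=d\sigma/z$ and $dt=n\,d[f(\sigma(z),z)]$. So $y$ and $t$ are continuous and strictly increasing, and the policy is strict. Conditions (a) and (b) of Lemma \ref{l:char} hold by construction. Since $\sigma$ is continuous, (c) needs checking only at the endpoints. At $z_\ell$, any $s<\sigma(z_\ell)$ gives a wage below $t_\ell$. At $\zu$, the function $F(\cdot,\zu)$ is concave on $[\sigma(\zu),\infty)$, and it starts at zero with nonpositive slope. Theorem \ref{t:unique} gives uniqueness.
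\end{proof}

\begin{proof}[Proof of Lemma \ref{l:brackets}]
By \eqref{e:env} and \eqref{e:r}, a plan has net-of-tax rate $\rho$ wherever
\begin{equation}\label{e:ode}
U'=\frac{\sigma}{z^2},\qquad \sigma'=\Gamma(z,\sigma,U,\rho):=\frac{\rho\,nf_z}{\psi'(U+\sigma/z)/z-\rho\,nf_s}.
\end{equation}
Along the given plan, with $\rho=r(z)$, the denominator equals $\theta\psi'/z>0$. So $\Gamma$ is smooth and positive near this path. On the path, $\Gamma_\rho=\sigma'/(\theta r)>0$.

Write $\delta$ and $\delta_U$ for the deviations of education and utility from the given plan. At every cell endpoint, prescribe the target
\[
\delta=N^{-2}\big(\epsilon\sigma-\kappa/(12\nu^2)\big).
\]
Start at $z_\ell$ with this value and with $\delta_U=0$. Suppose that we have reached the left endpoint $\zeta$ of a cell, on target and with $|\delta_U|\le1/N$. Solve \eqref{e:ode} across the cell with a constant $\rho$ near $r(\zeta)$.

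As a function of $\rho$, the average slope of the solution is within $O(1/N)$ of $\Gamma(\zeta,\sigma(\zeta),U(\zeta),\rho)$ in the $C^1$ norm. Cell lengths are of exact order $1/N$, so the next target requires an average slope of $\sigma'(\zeta)+O(1/N)$. Because $\Gamma_\rho>0$, a unique $\rho_i$ near $r(\zeta)$ hits the target. It depends continuously on the data, and $\rho_i=r(\zeta)+O(1/N)$.

It follows that $\delta'=O(1/N)$ and $\delta=O(N^{-2})$ on the cell, with constants that do not depend on the cell. Hence $\delta_U=\int\delta/z^2=O(N^{-2})$, and the induction continues for large $N$.

Differentiating \eqref{e:ode} for both plans and subtracting gives
\[
\delta''=-\Gamma_\rho r'+O(1/N)=-\kappa(c_i)+O(1/N).
\]
Since $\ell_i=(1+o(1))/(N\nu(c_i))$, both endpoint values of $\delta$ equal $\epsilon\sigma(c_i)/N^2-\kappa(c_i)\ell_i^2/12+o(N^{-2})$. Together these facts give \eqref{e:parabola}.

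Lemma \ref{l:impl} implements the new plan by a schedule with slopes $\rho_1,\dots,\rho_N$. The last bracket can be extended to infinity because the denominator in \eqref{e:ode} is positive at $\zu$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:formula}}

In any mechanism, incentive compatibility makes $\sigma$ nondecreasing and gives the formulas for $U$ and $w$ in \eqref{e:env}, with $u_0=U(\zl)\geq0$. By Jensen's inequality, aggregate consumption is at least $\int\psi(w)dG$. The envelope formula for firms gives $R=d+\int mQ\,dH$, where $d\ge0$ is the payoff of the lowest firm. Let $T=\int p\,dH$, so that $R+T=\int xQ\,dH$.

\paragraph{Step 1: Plans suffice, and the problem is convex.}
Both $J_\gamma^+=\max\{J_\gamma,0\}$ and $f(\sigma(z),z)$ are nonnegative and nondecreasing. By the rearrangement inequality, for every $\gamma\in[0,1]$,
\begin{equation}\label{e:rearr}
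(1-\gamma)R+T=\int J_\gamma Q\,dH-\gamma d\ \le\ \Phi_\gamma(\sigma):=\int J_\gamma^+(n(z))f(\sigma(z),z)\,dG .
\end{equation}

Conversely, let $R$ and $T$ be any numbers with $(1-\gamma)R+T\le\Phi_\gamma(\sigma)$ for all $\gamma$. Let $O_\gamma=\int_{z_\gamma}^{\zu}nf\,dG$ and $T_\gamma=\int_{z_\gamma}^{\zu}(n-m(n))f\,dG$. These are the output and the total payment of firms in the plan with threshold $z_\gamma$ and no grant. The hypothesis reads
\[
(1-\gamma)(R+T)+\gamma T\le(1-\gamma)O_\gamma+\gamma T_\gamma .
\]
So the closed sets $\{\gamma:O_\gamma\ge R+T\}$ and $\{\gamma:T_\gamma\ge T\}$ cover $[0,1]$. The first contains 0 and the second contains 1, so they have a common point $\gamma$. The plan with threshold $z_\gamma$ and grant $T_\gamma-T$ collects $T$ and leaves firms at least $R$.

Hence every mechanism is weakly dominated in $(W,B)$ by a plan. Now average the values of $(u_0,\sigma,R,T)$ across two mechanisms. Since $\Phi_\gamma$ is concave and $\psi$ is convex, some plan weakly dominates the corresponding average of their values of $(W,B)$.

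\paragraph{Step 2: Cutting education.}
Take a plan and a nondecreasing $\tilde\sigma$ with $0\le\tilde\sigma\le\sigma$. Replace $\sigma$ by $\tilde\sigma$, and raise $u_0$ and $d$ so that $\int U\,dG$ and $R$ are unchanged. The change $\Delta=\tilde U-U$ is continuous and nonincreasing, with mean zero. Since $\alpha$ is nonincreasing, $W$ does not fall.

Choose $z_c<\zu$ with $\Delta(z_c)=0$. The function $\tilde w=w+\Delta-(\sigma-\tilde\sigma)/z$ is nondecreasing, and it is at most $w$ above $z_c$. By convexity,
\[
\psi(\tilde w)-\psi(w)\le\psi'(\tilde w)(\tilde w-w)\le\psi'(\tilde w(z_c))\Delta-\psi'(\tilde w)\frac{\sigma-\tilde\sigma}z .
\]
The first term on the right integrates to zero. So $B$ rises by at least
\begin{equation}\label{e:cut}
\int_{\{\tilde\sigma<\sigma\}}\Big(\frac{\psi'(\tilde w)}z-\xu f_s(\tilde\sigma,z)\mathbf 1_{z\ge z_\ell}\Big)(\sigma-\tilde\sigma)\,dG .
\end{equation}
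Choose $K$ with $\xu f_s(K,z)\le\psi'(0)/\zu$ for all $z$, and take $\tilde\sigma=\min\{\sigma,K\}\mathbf 1_{z\ge z_\ell}$. Then \eqref{e:cut} is nonnegative. We may thus restrict attention to plans with $\sigma\le K$ and with $\sigma=0$ below the threshold.

\paragraph{Step 3: An optimal plan exists.}
For these plans, output is bounded. The constraint $B\ge0$ then bounds $u_0$ and $d$, so $V^*<\infty$. By Helly's theorem, a maximizing sequence has a pointwise limit along a subsequence. Set $\psi(\sup h)=\infty$. By bounded convergence and Fatou's lemma, the limit has $W=V^*$ and $B\ge0$. In particular, $w<\sup h$ below $\zu$. Redefine $\sigma$ at $\zu$ by its left limit.

Suppose that $w(\zu)=\sup h$. Then $\psi'(w(z))\to\infty$ as $z\uparrow\zu$, and $\sigma$ is not constant near $\zu$. Apply Step 2 with $\tilde\sigma=\min\{\sigma,\sigma(\hat z)\}$ and $\hat z$ close to $\zu$. On $[\hat z,\zu]$, the function $\tilde w$ is constant, at least $w(\hat z)$, and below $\sup h$. So \eqref{e:cut} is positive. Paying this surplus to firms gives $W>V^*$, a contradiction.

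The limit is therefore an optimal plan. We denote it by $(z_\ell,\sigma^*,u_0^*,d^*)$ and take $\sigma^*$ right-continuous at $z_\ell$.

\paragraph{Step 4: The multiplier.}
The plan with $\sigma=0$, $u_0=d=0$, and threshold $z_\gamma$ for $\gamma=1$ has $B>0$. By the convexity in Step 1 and the supporting hyperplane theorem, there is $\lambda\ge0$ such that $W+\lambda B\le V^*$ for every mechanism. Letting $d\to\infty$ shows that $\lambda\ge\omega$. It follows that the optimal plan has $B=0$.

From now on, $\gamma=1-\omega/\lambda$. By \eqref{e:rearr}, every mechanism satisfies
\begin{equation}\label{e:lag}
W+\lambda B\le\Lag(u_0,\sigma):=\int\big[(1-\omega)\alpha U-\lambda\psi(w)+\lambda J^+(n)f(\sigma,z)\big]dG .
\end{equation}
Equality holds for the plan $(z_\gamma,\sigma,u_0,0)$. Hence $\max\Lag=V^*$. Every optimal mechanism maximizes $\Lag$ and satisfies \eqref{e:rearr} with equality. Since $f>0$, this forces $z_\ell=z_\gamma$ and $\gamma d^*=0$. Since $\Lag$ is concave and $f$ is strictly concave in $s$, every optimal mechanism has $\sigma=\sigma^*$ almost everywhere above $z_\ell$.

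\paragraph{Step 5: First-order conditions.}
If $\sigma^*$ vanished on an interval above $z_\ell$, adding a small constant to it on $[z_\ell,\zu]$ would raise $\Lag$, because $f_s(0+,z)=\infty$. So $\sigma^*>0$ above $z_\ell$.

The derivative of $\Lag$ in $u_0$ is $-\lambda\Lambda(\zl)$. Hence $\Lambda(\zl)\ge0$ and $u_0^*\Lambda(\zl)=0$. The integrand of $\Lambda$ is nondecreasing, so $\Lambda\ge0$ everywhere.

By Fubini's theorem, the derivative of $\Lag$ in a bounded direction $\xi$ with compact support in $(z_\ell,\zu]$ is
\begin{equation}\label{e:deriv}
\lambda\int\big(J(n)f_s(\sigma^*,z)-M\big)\,\xi\,dG .
\end{equation}
Suppose that $\sigma^*$ jumps at a point of $(z_\ell,\zu)$. We can then raise it just to the left of the jump, or lower it just to the right. So $Jf_s-M$ has a nonpositive left limit and a nonnegative right limit there. But $f_s$ falls strictly across the jump and $M$ does not fall. This contradiction shows that $\sigma^*$ is continuous on $[z_\ell,\zu]$.

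Let $W(\epsilon)$ and $B(\epsilon)$ denote welfare and the budget surplus when $\sigma^*$ is replaced by $(1+\epsilon)\sigma^*$. Both are differentiable at zero, because $sf_s\le f$. The sum $W+\lambda B$ is maximized at zero, and $W'(0)>0$. Therefore
\begin{equation}\label{e:scale}
B'(0)<0 .
\end{equation}

\paragraph{Step 6: Theorem \ref{t:formula}.}
Let $\sigma^*$ be strictly increasing on $[z_\ell,\zu]$. Take any smooth $\chi$ with compact support in $(\sigma^*(z_\ell),\sigma^*(\zu))$. Small perturbations in the directions $\pm\chi\circ\sigma^*$ preserve monotonicity, so \eqref{e:deriv} vanishes for them. By continuity, $Jf_s=M$ on $(z_\ell,\zu]$.

The expression $Jf_s(s,z)-\psi'(U+s/z)/z$ has a negative derivative in $s$. So this equation determines $\sigma^*$ locally as a smooth function of $(z,U^*,\Lambda)$. Then $(U^*,\Lambda)$ solves a smooth differential equation, and $\sigma^*$ is smooth. Substituting $f_s=M/J$ into \eqref{e:r} gives \eqref{e:formula}. The last two factors there lie in $(0,1]$, and both equal one at $\zu$.

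If $J(\xl)>0$, then $f_s=M/J$ is bounded. In that case $\sigma^*(\zl)>0$, and $\sigma^*$ is smooth on all of $\Z$.

\paragraph{Step 7: Parts (i)--(iii) of Theorem \ref{t:main}.}
By \eqref{e:scale}, scaling $\sigma^*$ down slightly gives a plan with $B>0$ and $W$ close to $V^*$. Approximate its education function uniformly by that of a smooth plan, and apply Lemma \ref{l:brackets}. Since $W$ and $B$ are continuous under uniform convergence, this proves (i).

Now consider an optimal CSE of any policy. Equality in \eqref{e:rearr} implies that no firm with $J<0$ hires. Since $\sigma=\sigma^*>0$ almost everywhere above $z_\gamma$, its entry threshold is $z_\gamma$. Random matching in a pool of positive mass lowers $\int JQ\,dH$ by the mass of the pool times the covariance of $J(n(z))$ and $f(s,z)$ within it. This covariance is positive, so there is no such pool.

Thus $\sigma^*$ is strictly increasing, and the CSE agrees with an optimal plan on $(z_\gamma,\zu)$. Together with Lemma \ref{l:impl}, this proves (ii) and the first half of (iii). Steps 5 and 6 apply to this plan and give $y'<t'$. Under a wage band, $y=t$ for every worker paid less than $t_h$, and all other employed workers would pool. So no wage band is optimal. \qed

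\subsection{Proofs of Propositions \ref{p:lottery} and \ref{p:param}}

\begin{proof}[Proof of Proposition \ref{p:lottery}]
With lotteries, the formulas for $U$ and $w$ in \eqref{e:env} hold with $\sigma(z)=\mathbb E[s\mid z]$. Bound $\psi$ below by its tangent at $w^*$, and use $\Lambda(\zl)(u_0-u_0^*)\ge0$. For a constant $c$, this gives
\[
(W+\lambda B)/\lambda\le c+\mathbb E\big[J^+(x)f(s,z)\mathbf 1_{\rm hired}-M(z)s\big],
\]
with equality at the optimal plan.

Let $s(j,z)$ maximize $jf(s,z)-M(z)s$. By the envelope theorem, the maximum is $\Psi(j,z)=\int_0^jf(s(i,z),z)\,di$. The hypothesis makes $s(j,z)$ nondecreasing in $z$, so $\Psi$ is nonnegative and supermodular. The expectation above is therefore at most $\int\Psi(J^+(n(z)),z)\,dG$. The optimal plan attains this bound, because $Jf_s=M$ above $z_\ell$ and $\sigma^*=0$ below it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:param}]
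Inequality \eqref{e:lag} holds for any $\lambda\ge\omega$. With $\lambda=1-\omega$, we have $\Lag=\lambda\int(J^+f-\sigma/z)\,dG$. The pointwise maximizer is zero below $z_\gamma$ and solves $Jf_s=1/z$ above it. This is $e^*$, which has a positive derivative wherever $J>0$.

Consider the corresponding plan with $u_0=d=0$. At $z_\gamma$ we have $t=nf\ge\sigma/z=y$, because $sf_s\leq f$. Above $z_\gamma$ we have $t'\ge Jf_s\sigma'=y'$. So $B\ge0$. Raise $u_0$ until $B=0$. Then $W=\max\Lag$, so the plan is optimal with multiplier $\lambda$.

Here $M=1/z$, and $zf_s$ increases in $z$, so Proposition \ref{p:lottery} applies. Since $m(\xu)=0$ and $m'(\xu)=-1$, we have $e^*(\zu)=\bar e$, and the elasticity of $e^*$ at $\zu$ is $(2+(1+\gamma)q)/(b-a)$. Now $f_z=A(1+e^a)$, while $f_s\sigma'$ equals $Aae^a$ times this elasticity. Hence $\theta^*(\zu)$ is given by \eqref{e:top}.
\end{proof}

\subsection{Proof of Theorem \ref{t:brackets}}

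By regularity and Step 6, the optimal plan is smooth. For any mechanism, write $\delta=\sigma-\sigma^*$ and $\delta_w=w-w^*$, and define
\[
D_f=f(\sigma^*,z)+f_s(\sigma^*,z)\delta-f(\sigma,z),\qquad D_\psi=\psi(w)-\psi(w^*)-\psi'(w^*)\delta_w .
\]
Both are nonnegative. Because $Jf_s=M$ on $\Z$ and $u_0^*\Lambda(\zl)=0$, we have the identity
\begin{equation}\label{e:gap}
V^*-\Lag(u_0,\sigma)=\lambda\int(JD_f+D_\psi)\,dG+\lambda\Lambda(\zl)u_0 .
\end{equation}
We also use an elementary fact. On an interval with midpoint $c$ and length $\ell$, the function $\frac12\big((z-c)^2-\ell^2/12\big)$ is orthogonal to all affine functions, and its squared $L^2$ norm is $\ell^5/720$.

\paragraph{Upper bound.}
Apply Lemma \ref{l:brackets} to the optimal plan. The first variation of $B$ in $\sigma$ is integration against a continuous function, and the quadratic term in \eqref{e:parabola} has mean zero on each cell. So $N^2B=\epsilon B'(0)+o(1)$, uniformly in $\epsilon$. By \eqref{e:scale} and continuity in $\epsilon$, there are $\epsilon_N\to0$ for which $B=0$.

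For these plans, $W=\Lag$ and $u_0=u_0^*$. The mean-zero property also gives $U-U^*=o(N^{-2})$, so $\delta_w=\delta/z+o(N^{-2})$. By \eqref{e:gap},
\[
V^*-W=\frac\lambda2\sum_i\Omega(c_i)\kappa^*(c_i)^2\frac{\ell_i^5}{720}+o(N^{-4})
=\frac{\lambda}{1440N^4}\int\frac{\Omega\kappa^{*2}}{\nu^4}\,dz+o(N^{-4}).
\]
Taking $\nu$ proportional to $(\Omega\kappa^{*2})^{1/5}+\eta$ and letting $\eta\downarrow0$ gives $\limsup N^4(V^*-V_N)\le C$.

\paragraph{Lower bound.}
Take $N$-bracket equilibria with $B\geq0$ and $W=V_N-o(N^{-4})$. The policies need not be strict. Since $W\le\Lag$, the upper bound shows that \eqref{e:gap} is $O(N^{-4})$.

Fix a compact interval $I$ in the interior of $\Z$. Strict concavity of $f$ gives $\sigma\to\sigma^*$ in measure, and monotonicity makes the convergence uniform on $I$. So $D_f=(-f_{ss}/2+o(1))\delta^2$ on $I$, and $\|\delta\|_{L^2(I)}=O(N^{-2})$. If $h''<0$, the same reasoning gives $w\to w^*$ uniformly on $I$, $D_\psi=(\psi''/2+o(1))\delta_w^2$, and $\|\delta_w\|_{L^2(I)}=O(N^{-2})$. If $h$ is linear, then $D_\psi=0$ and $\psi'$ is constant. For large $N$, all types in $I$ have $\sigma>0$ and are therefore employed.

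\emph{Cells.} Firm optimality makes the wage $t(z)=\tau(\sigma(z))$ nondecreasing. Take the brackets to be closed on the left and open on the right. They cut $I$ into at most $N$ intervals. Where the bracket of $Y$ is flat, worker optimality makes $\sigma$ constant. Where it has positive slope, the first paragraph of Appendix B rules out pooling. On such a \emph{sloped} interval, $t=nf(\sigma,z)-\Pi$ and $\Pi'=n'f(\sigma,z)$.

Add $\lfloor\sqrt N\rfloor$ equally spaced cut points. We obtain at most $N+o(N)$ cells, whose lengths $\ell_i$ tend to zero uniformly. Let $\dev{g}$ denote a function $g$ minus its Lebesgue average on each cell, and let $\|\cdot\|_i$ be the $L^2$ norm on cell $i$. A subscript $i$ on a coefficient denotes its value along the optimal plan at the midpoint of the cell.

\emph{Linearization.} The derivative of $U-U^*$ is $O(|\delta|)$, and so is that of $\Pi-\Pi^*$ on sloped cells. By Poincar\'e's inequality, their deviations from the cell average have norm $O(\ell_i\|\delta\|_i)$. Freezing coefficients at midpoints and using the bounds above, we get
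\begin{equation}\label{e:lin}
\dev{\delta_w}=(1/z)_i\dev\delta+e_1,\quad \dev{y-y^*}=(\psi'/z)_i\dev\delta+e_2,\quad \dev{t-t^*}=(nf_s)_i\dev\delta+e_3,
\end{equation}
where each $\|e_j\|_{L^2(I)}=o(N^{-2})$. The third equation holds on sloped cells, and we set $e_3=0$ elsewhere. Put $A_i=\|\dev\delta\|_i$ and $E_i=\|e_2\|_i+\|e_3\|_i$. Subtracting averages reduces $L^2$ norms, so \eqref{e:gap} and \eqref{e:lin} give
\begin{equation}\label{e:low}
V^*-W\ge\frac\lambda2\sum_i\Omega_iA_i^2-o(N^{-4}).
\end{equation}

\emph{The error within one cell.} We claim that, for a constant $C_0\ge1$ and uniformly in $i$,
\begin{equation}\label{e:claim}
A_i+C_0E_i\ge\big(|\kappa^*_i|-o(1)\big)\,\ell_i^{5/2}/\sqrt{720}.
\end{equation}
For large $N$, this is immediate if $A_i+E_i\ge\ell_i^2$. That case includes every flat cell, where $A_i=\|\dev{\sigma^*}\|_i$ is of order $\ell_i^{3/2}$.

Otherwise the cell is sloped, and $\dev y=\rho_i\dev t$ for the slope $\rho_i$ of its bracket. By \eqref{e:lin},
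\begin{equation}\label{e:resid}
\dev{y^*-\rho_it^*}=-\big((\psi'/z)_i-\rho_i(nf_s)_i\big)\dev\delta-e_2+\rho_ie_3 .
\end{equation}
The right side has norm $O((1+\rho_i)\ell_i^2)$. Since $(y^*)'=r^*(t^*)'$ and $(t^*)'$ is bounded away from zero, the left side has norm at least $c\,|\rho_i-r^*_i|\,\ell_i^{3/2}-O((1+\rho_i)\ell_i^{5/2})$ for some $c>0$. Hence $\rho_i=r_i^*+o(1)$.

It follows that $(y^*-\rho_it^*)''=(r^*)'_i(t^*)'_i+o(1)$ on the cell. By the elementary fact above, the left side of \eqref{e:resid} has norm at least
\[
\big(|(r^*)'_i(t^*)'_i|-o(1)\big)\,\ell_i^{5/2}/\sqrt{720}.
\]
By \eqref{e:r}, the coefficient of $\dev\delta$ in \eqref{e:resid} has absolute value $(\theta^*\psi'/z)_i+o(1)$, and $(r^*)'(t^*)'=\kappa^*\theta^*\psi'/z$. Dividing proves \eqref{e:claim}.

\emph{Summation.} We have $\sum_iE_i^2=o(N^{-4})$. Let $b_i=\Omega_i\big((|\kappa^*_i|-o(1))^+\big)^2$. By \eqref{e:low}, \eqref{e:claim}, and the triangle inequality,
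\[
V^*-W\ge\frac{\lambda}{1440}\sum_ib_i\ell_i^5-o(N^{-4})\ge\frac{\lambda}{1440}\cdot\frac{\big(\sum_ib_i^{1/5}\ell_i\big)^5}{(N+o(N))^4}-o(N^{-4}),
\]
where the last step is H\"older's inequality. The Riemann sum converges to $\int_I(\Omega\kappa^{*2})^{1/5}dz$. Letting $I$ increase to $\Z$ gives $\liminf N^4(V^*-V_N)\ge C$.

Finally, $\Omega>0$, so $C=0$ exactly when $r^*$ is constant. \qed

\end{document}
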